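\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\title[Seifert-fibered surgeries with four exceptional fibers]{Seifert-fibered Dehn surgeries with four exceptional fibers on nonhyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $Y$ is a Seifert-fibered space over $S^2$ with at least four exceptional fibers. Conjecturally, a knot in $S^3$ with a Dehn surgery yielding $Y$ is never hyperbolic.

We determine exactly which such spaces $Y$ arise by Dehn surgery on nonhyperbolic knots. They form seven explicit families, and the surgery slopes and winding numbers are determined as well. In particular, a Seifert homology sphere with at least four exceptional fibers arises in this way if and only if it is $\pm\Sigma(a,b,r,s)$ with $|ab-rs|=1$ or $|ab-(a-b)^2rs|=1$. The key step is a sharp bound on the winding number, which comes from comparing the changemaker vectors of two knots related by a twist.
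\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

For a knot $K$ in $S^3$, let $E(K)$ be its exterior and let $K(\gamma)$ be the result of $\gamma$-Dehn surgery on $K$. Dean \cite{D03} showed that if $K$ lies on a genus two Heegaard surface, is primitive on one side and is Seifert on the other, then surgery along the surface-slope yields a Seifert-fibered space or a connected sum of lens spaces. Kang \cite{K20} showed that an a priori more general construction on hyperbolic tunnel-number-one knots yields nothing further. Behind these results lies the realization problem: which Seifert-fibered spaces have the form $K(\gamma)$? Greene solved this problem for lens spaces \cite{Gr13} and for their connected sums \cite{Gr15}, and Issa and McCoy \cite{IM18} studied it for nonintegral slopes.

A primitive/Seifert position produces at most three exceptional fibers. More can occur when $K$ is not hyperbolic. Kalliongis and Tsau \cite{KT90} showed that a connected sum of two torus knots has a Seifert-fibered surgery with four exceptional fibers. Miyazaki and Motegi \cite{MM97, MM99} showed that for satellite knots such surgeries come from torus knot companions, and they found examples with hyperbolic patterns. Further satellite examples were given by Kang \cite{K15}. As far as we know, there has been no complete list of the manifolds that occur. This paper provides one.

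To state it, let $M(x_1,\dots,x_n)$ be the Seifert-fibered space obtained by surgery on a $0$-framed unknot and $n$ of its meridians, with coefficients $1/x_1,\dots,1/x_n\in\mathbb{Q}$. It depends only on the classes of the $x_i$ modulo $\Z$ and on their sum. For coprime $a,b$ and coprime $r,s$, we put
\[
Y(a,b,w;r,s)=M\Big(\frac{a'}{a},\frac{b'}{b},\frac{r'}{r},\frac{s'}{s}\Big),
\quad\text{where}\quad
\frac{a'}{a}+\frac{b'}{b}=\frac{w^2}{ab},\quad \frac{r'}{r}+\frac{s'}{s}=\frac{1}{rs}.
\]
This does not depend on the choice of the integers $a',b',r',s'$.

\begin{defn}[\textbf{Admissible triple}]
\label{admissible}
A triple of integers $(a,b,w)$ with $2\le a<b$ and $\gcd(a,b)=1$ is \emph{admissible} if one of the following holds for some $\delta=\pm1$.
\begin{enumerate}
\item $w=1$.
\item $w=b+\delta a$.
\item $w=b+\delta$, and $a$ divides $b+2\delta$.
\item $w=b+\delta$, and $a$ divides $2b+\delta$.
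\item $2b=3a+\delta$ and $w=2a+\delta$.
\item $b=2qa+\delta$ and $w=qa+\delta$ for some odd $q\ge3$.
\item $b=6a+\delta$ and $w=4a+\delta$.
\end{enumerate}
\end{defn}

Our main result is as follows.

\begin{thm}\label{main result}
Suppose $K$ is a nonhyperbolic knot in $S^3$ and $K(\gamma)$ is a Seifert-fibered space over $S^2$ with at least four exceptional fibers. Then, after possibly replacing $(K,\gamma)$ by its mirror image, there are an admissible triple $(a,b,w)$ and coprime integers $r,s$ with $r,|s|\ge2$ such that $K$ is a satellite of the torus knot $T_{r,s}$ with winding number $w$, and
\[
\gamma=ab+w^2rs,\qquad K(\gamma)\cong Y(a,b,w;r,s)
\]
as oriented manifolds. Conversely, every such choice of $(a,b,w;r,s)$ is realized by a nonhyperbolic knot.
\end{thm}

For homology spheres only two of the seven families survive.

\begin{cor}\label{homology spheres}
A Seifert homology sphere with at least four exceptional fibers is obtained by Dehn surgery on a nonhyperbolic knot in $S^3$ if and only if it has exactly four exceptional fibers, and their indices can be labeled $a,b,r,s$ so that
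\[
|ab-rs|=1\qquad\text{or}\qquad |ab-(a-b)^2rs|=1.
\]
\end{cor}

\begin{proof}
A Seifert homology sphere is determined up to orientation by its indices. So by Theorem~\ref{main result} the condition is that $|ab-w^2rs|=1$ for an admissible triple $(a,b,w)$, where now $r,s\ge2$ and thus $rs\ge6$. The values $w=1$ and $w=b-a$ are always admissible. Every other value in Definition~\ref{admissible} satisfies $w^2\ge a(b-1)$, and then $w^2rs\ge 6a(b-1)>ab+1$.
\end{proof}

For instance, $\Sigma(2,3,5,7)$ satisfies the first equation, $\Sigma(4,9,11,13)$ satisfies only the second, and $\Sigma(2,3,7,43)$ satisfies neither.

Theorem~\ref{main result} should be read together with the following well-known conjecture; see \cite{K15}.

\begin{conjecture}\label{four fibers}
No Dehn surgery on a hyperbolic knot in $S^3$ yields a Seifert-fibered space over $S^2$ with four or more exceptional fibers.
\end{conjecture}

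If Conjecture~\ref{four fibers} holds, then Theorem~\ref{main result} is the full solution of the realization problem for these spaces. We do not prove Conjecture~\ref{four fibers}, nor the two conjectures on hyperbolic knots discussed in \cite{K20}. Note also that Theorem~\ref{main result} classifies the manifolds, slopes and winding numbers. It does not classify the knots $K$ up to isotopy.

We deduce Theorem~\ref{main result} from a result on knots in a solid torus. Let $k\cup c$ be a link in $S^3$ with $c$ unknotted, and let $m$ be a slope of $k$. We call $(k,c,m)$ a \emph{Seifert pattern} if the exterior of $c$ in $k(m)$ is a Seifert-fibered space over the disk with at least two exceptional fibers, and the meridian of $c$ is a fiber. In the language of \cite{DMM12}, $c$ is a seiferter for $(k,m)$ which becomes a degenerate fiber. Throughout, $w$ denotes $|\mathrm{lk}(k,c)|$.

\begin{thm}\label{patterns}
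If $(k,c,m)$ is a Seifert pattern, then there are exactly two exceptional fibers. If $a<b$ are their indices, then $m=\pm ab$ and $(a,b,w)$ is admissible. Every admissible triple occurs.
\end{thm}

Twisting $k$ along $c$ gives knots $k_n$ for which $k_n(m+nw^2)$ has exceptional fibers of indices $a,b,|n|$. These surgeries lead back to Dean's construction.

\begin{cor}\label{primitive Seifert}
If $(k,c,m)$ is a Seifert pattern and $|n|\ge2$, then $k_n(m+nw^2)$ is also obtained from a primitive/Seifert position of some knot, with surface-slope $m+nw^2$.
\end{cor}

The patterns that we use to realize the admissible triples are of familiar kinds. Those for (1)--(5) give twisted torus knots, and the congruences behind them are Dean's conditions for primitivity \cite{D03}. After one twist, those for (5) and (7) give lens space surgeries with the slopes of Berge's sporadic knots \cite{B18}; compare \cite{DMM14}. What is new is that the list is complete.

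The idea of the proof is as follows. By Greene's work, the knot $k$ in a Seifert pattern is a torus knot or a cable of one, although $c$ may be linked with it in a complicated way. Homology determines $w$ modulo $ab$ up to a few choices, which still leaves infinitely many candidates. Now $k(m)$ is a connected sum of lens spaces and $k_1(m+w^2)$ is a lens space, so each has a changemaker vector. Using that $c$ is unknotted, we show that the second vector is the first with the single entry $w$ appended. The changemaker condition then bounds $w$, and every value that remains is realized.

Section~\ref{preliminaries} collects the results we need, and Section~\ref{bound section} proves the bound on $w$. Theorem~\ref{patterns} is proved in Section~\ref{torus section} when $k$ is a torus knot and in Section~\ref{cable section} when $k$ is a cable of a torus knot. Section~\ref{satellite section} contains the proofs of Theorem~\ref{main result} and Corollary~\ref{primitive Seifert}.

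\section{Preliminaries}
\label{preliminaries}

We begin with two theorems of Greene. By the $(a,b)$-cable of a knot $J$ we mean the curve on $\partial N(J)$ which runs $a$ times longitudinally and $b$ times meridionally.

\begin{thm}[{\cite{Gr15}}]
\label{cabling}
Suppose $k(m)$ is a connected sum of two or more nontrivial lens spaces and $m>0$. Then there are exactly two summands, $m=ab$ where $a,b\ge2$ are their orders, and $k$ is either the torus knot $T_{a,b}$ or the $(a,b)$-cable of a torus knot $T_{p,q}$ with $p,q\ge2$ and $b=apq\pm1$.
\end{thm}

Let $W_m(k)$ be the $4$-manifold obtained from $B^4$ by attaching a $2$-handle along $k$ with framing $m$.

\begin{thm}[{\cite[Section 3]{Gr15}; see also \cite{Gr13}}]
\label{changemaker}
Let $m$ be a positive integer. Suppose $k(m)$ is the oriented boundary of a plumbing $P$ of disk bundles over spheres along a disjoint union of linear graphs, with all weights at most $-2$. Then the intersection form of $P\cup-W_m(k)$ is negative definite and diagonalizable. If $\sigma_0\le\dots\le\sigma_l$ are the absolute values of the coordinates of a generator of $H_2(W_m(k))$ in a diagonal basis, then
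\[
\sigma_j\le 1+\sum_{i<j}\sigma_i\quad\text{for all } j,
\qquad\text{and}\qquad
\sum_i\sigma_i=m-2g(k).
\]
\end{thm}

Greene proves this whenever $k(m)$ is an L-space and $P$ is sharp. The plumbings above are sharp by \cite{OS03}. The vector $(\sigma_0,\dots,\sigma_l)$ is called the \emph{changemaker vector}.

Next we fix notation for Seifert-fibered spaces over the disk. In the surgery diagram of $M(x_1,x_2)$, remove a neighborhood of the central unknot instead of performing surgery on it, and call the result $N(x_1,x_2)$. Its boundary has two marked slopes: the \emph{fiber}, which is the meridian of the central unknot, and the \emph{section}, which is its $0$-framed longitude. If $x_1,x_2$ have given coprime denominators, then this marked manifold depends only on $x_1+x_2$. Gluing $N(x_1,x_2)$ to $N(x_3,x_4)$ by an orientation-reversing map which matches the fibers and matches the sections gives $M(x_1,x_2,x_3,x_4)$.

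A \emph{core} of a lens space is a core of one of the solid tori of a genus one Heegaard splitting. Since the Heegaard torus is unique up to isotopy \cite{Bo83}, a lens space has at most two cores up to isotopy and orientation. We write $\mu_c$ and $\lambda_c$ for the meridian and preferred longitude of $c\subset S^3$.

\begin{lem}\label{structure}
Let $(k,c,m)$ be a Seifert pattern. After possibly taking the mirror image, $m=ab>0$, $k$ is as in Theorem~\emph{\ref{cabling}}, and the following hold.
\begin{enumerate}
\item[(i)] The exterior of $c$ in $k(m)$, with fiber $\mu_c$ and section $\lambda_c$, is $N(x_1,x_2)$, where $x_1,x_2$ have denominators $a,b$ and $x_1+x_2=w^2/ab$.
\item[(ii)] In $k(m)$, the knot $c$ is the connected sum of cores of the two lens space summands.
\item[(iii)] $k(m)$ bounds a plumbing $P_0$ as in Theorem~\emph{\ref{changemaker}} such that attaching a $2$-handle to $P_0$ along $c$ with framing $\lambda_c-\mu_c$ gives another such plumbing $P_1$.
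\end{enumerate}
\end{lem}

\begin{proof}
Filling a Seifert-fibered space over the disk along its fiber gives a connected sum of lens spaces, whose orders are the indices of the exceptional fibers. In particular $m\neq0$, and after mirroring we have $m>0$. So Theorem~\ref{cabling} applies, and there are two exceptional fibers, of indices $a$ and $b$. Since $\lambda_c$ meets the fiber once, the exterior of $c$ is $N(x_1,x_2)$ for some $x_1,x_2$ with denominators $a,b$.

Write $x_i=n_i-y_i$ with $n_i\in\Z$ and $0<y_i<1$, and put $d=n_1+n_2$. After Rolfsen twists, the pair $(k(m),c)$ is represented by an unknot $c$ together with two of its meridians, which carry the coefficients $-1/y_1$ and $-1/y_2$. In this diagram $\lambda_c$ is the framing $-d$. This proves (ii).

Consider the cobordism obtained by attaching a $2$-handle to $k(m)$ along $c$ with framing $\lambda_c$. The rational self-intersection number of the core of the handle is $-d+y_1+y_2$ when computed from this diagram, and it is $-w^2/m$ when computed from the link $k\cup c$. Hence
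\[
x_1+x_2=d-y_1-y_2=w^2/m.
\]
This proves (i), and also shows that $d\ge1$.

Expanding each $-1/y_i<-1$ as a continued fraction replaces the two meridians by two linear chains with weights at most $-2$. These define $P_0$. The $2$-handle in (iii) joins the two chains by a vertex of weight $-d-1\le-2$, which proves (iii).
\end{proof}

From now on every Seifert pattern is normalized so that $m=ab>0$. If $k=T_{r,s}$, $m=rs$ and $c$ is a meridian of $k$, then the exterior of $c$ in $k(m)$ is $E(T_{r,s})$. So Lemma~\ref{structure}(i) and its mirror image recover Moser's description \cite{M71}:
\begin{equation}\label{torus knot}
E(T_{r,s})=N(r'/r,\,s'/s),\qquad r'/r+s'/s=1/rs,
\end{equation}
where the fiber is the slope $rs$ and the section is the meridian.

Finally we recall the reducing sphere of a cable knot; see \cite{Go83}. Let $k$ be the $(a,b)$-cable of a possibly trivial knot $J$, lying on $T=\partial N(J)$. The annulus $T-N(k)$ together with two meridian disks of the attached solid torus is a sphere, which gives
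\[
k(ab)=L_a\# L_b.
\]
Here $L_a$ and $L_b$ are the Dehn fillings of $N(J)$ and $E(J)$ along the slope $k$. We identify $H_1(k(ab))$ with $\Z/ab$ by the linking number with $k$. The projections to $H_1(L_a)$ and $H_1(L_b)$ are then the reductions modulo $a$ and modulo $b$.

One core of $L_a$ is $J$, and the other is isotopic to a curve on $T$ meeting $k$ once. Therefore
\begin{equation}\label{cores}
\text{the cores of $L_a$ represent $\pm b$ and $\pm1$ in $\Z/a$.}
\end{equation}
In a connected sum of two lens spaces the reducing sphere is unique up to isotopy. So Lemma~\ref{structure}(ii) gives the following.

\begin{lem}\label{congruences}
If $(k,c,ab)$ is a Seifert pattern, then $w$ is congruent modulo $a$ to the class of a core of $L_a$, and modulo $b$ to the class of a core of $L_b$.
\end{lem}

The next lemma will be used to construct Seifert patterns.

\begin{lem}\label{construction}
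Let $k\subset T$ be as above, with $a,b\ge2$ and $L_b$ a lens space. Let $\rho$ be an arc in $T-k$, and let $t_a\subset N(J)$ and $t_b\subset E(J)$ be properly embedded arcs with the same endpoints as $\rho$. Suppose that $c=t_a\cup t_b$ is unknotted in $S^3$, that $t_a\cup\rho$ is a core of $L_a$, and that $t_b\cup\rho$ is a core of $L_b$. Then $(k,c,ab)$ is a Seifert pattern.
\end{lem}

\begin{proof}
The reducing sphere meets $c$ twice and contains $\rho$, so $c$ is the connected sum of $t_a\cup\rho$ and $t_b\cup\rho$ in $k(ab)$. Its exterior is the union of the exteriors of these two knots along an annulus with core $\mu_c$. These exteriors are solid tori, in which $\mu_c$ winds $a$ times and $b$ times respectively.
\end{proof}

\section{A bound on the linking number}
\label{bound section}

The purpose of this section is to prove the following inequality.

\begin{prop}\label{bound}
If $(k,c,m)$ is a Seifert pattern with $m>0$, then
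\[
w\le m-2g(k)+1.
\]
\end{prop}

\begin{proof}
Let $C$ be the cobordism obtained by attaching a $2$-handle to $k(m)$ along $c$ with framing $\lambda_c-\mu_c$. Since $c$ is unknotted in $S^3$, we can blow it down. This turns $k$ into a knot $k_1$ and shows that
\[
W_m(k)\cup C\cong W_{m+w^2}(k_1)\,\#\,\overline{\mathbb{C}P}{}^2 .
\]
By Lemma~\ref{structure}(iii), $P_0\cup C=P_1$. Thus Theorem~\ref{changemaker} applies to both of the closed, simply connected manifolds
\[
Z_0=P_0\cup-W_m(k),\qquad Z_1=P_1\cup-W_{m+w^2}(k_1).
\]
Let $\sigma^0\in H_2(Z_0)$ and $\sigma^1\in H_2(Z_1)$ be the classes of the capped-off Seifert surfaces of $k$ and $k_1$.

\begin{claim}\label{append}
There is an isometry $H_2(Z_1)\cong H_2(Z_0)\oplus\langle-1\rangle$ which carries $\sigma^1$ to $(\pm\sigma^0,\pm w)$.
\end{claim}

\begin{proof}[Proof of Claim \emph{\ref{append}}]
We compare both lattices with that of
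\[
Z=P_0\cup C\cup-C\cup-W_m(k)\cong Z_1\#\mathbb{C}P^2.
\]
Consider the following three surfaces in $Z$. Let $S\subset -C\cup-W_m(k)$ be the sphere formed by a disk spanning $c$ and the core of the $2$-handle. Let $B\subset C\cup-C$ be the sphere formed by the two copies of the cocore. Let $F\subset-W_m(k)$ be the capped-off Seifert surface of $k$. With suitable orientations,
\[
S\cdot S=1,\quad B\cdot B=0,\quad B\cdot S=1,\quad F\cdot B=0,\quad F\cdot S=w.
\]

The sphere $S$ generates the homology of the summand $\mathbb{C}P^2$. So $H_2(Z_1)=S^\perp$, and up to sign $\sigma^1=F-wS$. Put $e=S-B$. Then $e\cdot S=0$ and $e\cdot e=-1$, and therefore
\[
H_2(Z_1)=\Lambda\oplus\Z e,\qquad\text{where }\Lambda=S^\perp\cap B^\perp .
\]
With respect to this decomposition,
\[
\sigma^1=(F-wB)-we,\qquad F-wB\in\Lambda.
\]

On the other hand, $Z$ is obtained from $Z_0$ by surgery on the circle $c$, with belt sphere $B$. Hence $H_2(Z_0)$ is isometric to $B^\perp/\Z B$, by the map which identifies surfaces in $Z_0-N(c)=Z-N(B)$. This map takes $\sigma^0$ to the class of $\pm F$. Since $B\cdot S=1$, we have $B^\perp=\Lambda\oplus\Z B$. So $H_2(Z_0)\cong\Lambda$, and $\sigma^0$ corresponds to $\pm(F-wB)$.
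\end{proof}

A diagonal basis of a definite unimodular lattice is unique up to signs and order. So by Claim~\ref{append}, the changemaker vector of $k_1$ consists of the entries $\sigma^0_i$ of the changemaker vector of $k$ and one more entry, equal to $w$. The inequality in Theorem~\ref{changemaker} for $k_1$ and the genus formula for $k$ give
\[
w\le 1+\sum_i\sigma^0_i=1+m-2g(k).\qedhere
\]
\end{proof}

\section{The case when $k$ is a torus knot}
\label{torus section}

By Lemma~\ref{structure}, Theorem~\ref{patterns} follows from Proposition~\ref{torus prop} below and Proposition~\ref{cable prop} in the next section.

\begin{prop}\label{torus prop}
Let $2\le a<b$ be coprime. There is a Seifert pattern $(T_{a,b},c,ab)$ with linking number $w$ if and only if $(a,b,w)$ satisfies one of \emph{(1)--(5)} of Definition~\emph{\ref{admissible}}.
\end{prop}

\begin{proof}
Here $J$ is the unknot, $T$ is a Heegaard torus of $S^3$, and $k=T_{a,b}$. We first give the answer in a symmetric form.

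\begin{claim}\label{torus claim}
Such a Seifert pattern exists if and only if
\begin{equation}\label{torus conditions}
1\le w\le a+b,\qquad w\equiv\pm1\text{ or }\pm b \pmod a,\qquad w\equiv\pm1\text{ or }\pm a\pmod b.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \emph{\ref{torus claim}}]
Since $E(J)$ is a solid torus, \eqref{cores} also holds with $a$ and $b$ interchanged. So the congruences are necessary by Lemma~\ref{congruences}, and they exclude $w=0$. Since $2g(k)=(a-1)(b-1)$, Proposition~\ref{bound} gives $w\le a+b$.

Conversely, suppose that \eqref{torus conditions} holds. Regard $T$ as a square with opposite sides identified, the sides being meridians of the two solid tori, and draw $k$ as a straight line missing the corners. One diagonal of the square crosses $k$ exactly $a+b$ times, always in the same direction. Let $\kappa$ be a subarc of the interior of this diagonal which crosses $k$ exactly $w$ times. Let $t_a$ and $t_b$ be obtained by pushing the interior of $\kappa$ into $N(J)$ and $E(J)$. Then $c=t_a\cup t_b$ is unknotted and has linking number $w$ with $k$.

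Let $\rho$ be an arc in $T-k$ joining the endpoints of $\kappa$. The meridian of $N(J)$ and the curve $k$ form the standard Heegaard diagram of $L_a$. The arc $\kappa$ misses the first of these curves and $\rho$ misses the second. So $t_a\cup\rho$ is a \emph{simple knot} in $L_a$; see \cite{B18, R07}. Such a knot is determined by the two parallelograms of the diagram that contain the endpoints of $\kappa$, up to a translation of the diagram. Thus there is exactly one simple knot in each homology class, and the cores are the simple knots given by adjacent parallelograms.

The loop $\kappa\cup\rho$ has intersection number $\pm w$ with $k$, so $t_a\cup\rho$ represents $\pm w$ in $\Z/a$. By \eqref{cores} and \eqref{torus conditions} it is a core of $L_a$. In the same way $t_b\cup\rho$ is a core of $L_b$. Now Lemma~\ref{construction} applies.
\end{proof}

It remains to solve \eqref{torus conditions}. Since $a+b<2b$, the inequality and the congruence modulo $b$ leave the values
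\[
w=1,\quad b-a,\quad b+a,\quad a,\quad b\pm1,\quad 2b-a,\quad 2b-1.
\]
The first three always satisfy \eqref{torus conditions}, and give (1) and (2). The value $a$ fails the congruence modulo $a$. The value $2b-1$ is at most $a+b$ only when it equals $a+b$. Two cases remain.

\smallskip
\textbf{Case (1): $\boldsymbol{w=b+\delta}$ with $\boldsymbol{\delta=\pm1}$.}
\smallskip

The inequality holds. Modulo $a$, we have $w\not\equiv\delta$ and $w\not\equiv b$. The conditions $w\equiv-\delta$ and $w\equiv-b$ are exactly (3) and (4).

\smallskip
\textbf{Case (2): $\boldsymbol{w=2b-a}$.}
\smallskip

As $a$ and $b$ are coprime, the inequality holds if and only if $b<2a$. If $w\equiv\delta\pmod a$ with $\delta=\pm1$, then $2b-\delta$ is a multiple of $a$ strictly between $2a$ and $4a$. So $2b=3a+\delta$ and $w=2a+\delta$, which is (5). The congruence $w\equiv b\pmod a$ is impossible. If $w\equiv-b\pmod a$, then $a=3$ and $b=4$ or $5$, and these are instances of (5). Conversely, every triple in (5) satisfies \eqref{torus conditions}.

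This proves Proposition~\ref{torus prop}.
\end{proof}

\section{The case when $k$ is a cable of a torus knot}
\label{cable section}

\begin{prop}\label{cable prop}
There is a Seifert pattern $(k,c,ab)$ with linking number $w$, in which $k$ is the $(a,b)$-cable of a nontrivial torus knot, if and only if $(a,b,w)$ satisfies \emph{(6)} or \emph{(7)} of Definition~\emph{\ref{admissible}}.
\end{prop}

\begin{proof}
By Theorem~\ref{cabling} we need only consider $J=T_{p,q}$ and $b=apq+\delta$, where $p,q\ge2$ and $\delta=\pm1$. Let $J$ lie on a Heegaard torus $Q$ of $S^3$ bounding solid tori $U$ and $U'$, so that $J$ meets the meridian of $U$ in $p$ points and that of $U'$ in $q$ points. The annulus $Q\cap E(J)$ cuts $E(J)$ into solid tori $U_0\subset U$ and $U_0'\subset U'$. It also cuts $T$ into two annuli, whose cores have slope $pq$. Let $A=T\cap U_0$ be one of them.

The curve $k$ meets the slope $pq$ once. Hence the union of $U_0'$ with the filling solid torus of $L_b$ is a solid torus, and $\partial U_0$ is a Heegaard torus of $L_b$. So the cores of $L_b$ are those of $U_0$ and $U_0'$. Their linking numbers with $k$ are $aq$ and $ap$ respectively.

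Suppose $(k,c,ab)$ is a Seifert pattern. By Lemma~\ref{congruences}, after possibly interchanging the roles of $U$ and $U'$, we have $w\equiv\pm aq\pmod b$.

\begin{claim}\label{cable claim}
If $(k,c,ab)$ is a Seifert pattern with $w\equiv\pm aq\pmod b$, then $w=b-aq$, and either $p=2$ or $(p,q)=(3,2)$.
\end{claim}

\begin{proof}[Proof of Claim \emph{\ref{cable claim}}]
We have $2g(k)=a(p-1)(q-1)+(a-1)(b-1)$. So Proposition~\ref{bound} reads
\begin{equation}\label{cable bound}
w\le a(p+q)+\delta .
\end{equation}
Since $p+q<pq$, this gives $w<b$. Thus $w=aq$ or $w=b-aq$. By Lemma~\ref{congruences} and \eqref{cores}, $w$ is prime to $a$, so $w=b-aq=aq(p-1)+\delta$. Now \eqref{cable bound} becomes $q(p-2)\le p$. For coprime $p,q\ge2$ this forces $p=2$ or $(p,q)=(3,2)$.
\end{proof}

The two possibilities in Claim~\ref{cable claim} are (6) and (7), so these conditions are necessary.

Conversely, suppose that $p=2$ or $(p,q)=(3,2)$. Put $q'=(q-1)/2$ in the first case and $q'=1$ in the second. Let $J'$ be the curve on $Q$ of type $(p-1,q')$, in the coordinates in which $J$ has type $(p,q)$. Since $pq'-q(p-1)=-1$, the curve $J'$ meets $J$ once. Since one of $p-1$ and $q'$ equals $1$, it is unknotted in $S^3$.

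Push $J'$ onto $\partial U_0$. It is then the union of a spanning arc $t_b$ of $Q\cap E(J)$ and a spanning arc $\kappa$ of $A$. Let $t_a$ be obtained by pushing the interior of $\kappa$ into $N(J)$. Then $c=t_a\cup t_b$ is isotopic to $J'$, so it is unknotted.

Let $\rho$ be the image of $\kappa$ under one Dehn twist along the core of $A$, in the direction for which $t_b\cup\rho$ represents $J'-J$ on $\partial U_0$. We may assume that $\rho$ and $\kappa$ meet only in their endpoints, so that $\kappa\cup\rho$ is a simple closed curve parallel to the core of $A$. We choose the position of $k$ on $T$ so that it meets $A$ in a single spanning arc, disjoint from $\rho$.

The knot $t_a\cup\rho$ is isotopic in $N(J)$ to $\kappa\cup\rho$, which is a longitude of $N(J)$. So it is a core of $L_a$. The knot $t_b\cup\rho$ has intersection number $(p-1)-p=-1$ with the meridian of $U_0$. So it is isotopic to the core of $U_0$, which is a core of $L_b$. By Lemma~\ref{construction}, $(k,c,ab)$ is a Seifert pattern. Its linking number is congruent to $\pm aq$ modulo $b$, and so it equals $b-aq$ by Claim~\ref{cable claim}.

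This proves Proposition~\ref{cable prop}, and with it Theorem~\ref{patterns}.
\end{proof}

\section{From Seifert patterns to knots in $S^3$}
\label{satellite section}

We use two more known results. The first is due to Boyer and Zhang \cite[Corollary J]{BZ94}, \cite{BZ98}: a Dehn surgery on a knot in $S^3$ which yields a toroidal Seifert-fibered space is integral.

The second is due to Gabai \cite{Ga89} and Scharlemann \cite{S90}. Let $K$ be a knot in a solid torus $V$ which is not a core and does not lie in a ball, and let $V(\gamma)$ be the result of a nontrivial surgery on $K$. Then $V(\gamma)$ has incompressible boundary, or it has a nontrivial lens space summand, or it is a solid torus and $K$ is a closed braid of winding number at least two.

\begin{proof}[Proof of Theorem~\emph{\ref{main result}}]
Put $Y=K(\gamma)$. This manifold is irreducible and toroidal. By \cite{M71}, $K$ is neither trivial nor a torus knot. So $E(K)$ contains an essential torus. It bounds a solid torus $V\supset K$ whose core $K'$ is a nontrivial knot. Let $w$ be the winding number of $K$ in $V$. We have $Y=V(\gamma)\cup E(K')$.

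The following step goes back to \cite{MM97}; we include the short argument.

\begin{claim}\label{vertical}
$K'$ is a torus knot $T_{r,s}$, and $V(\gamma)$ is a Seifert-fibered space over the disk with at least two exceptional fibers, whose fiber has slope $rs$ on $\partial V$.
\end{claim}

\begin{proof}[Proof of Claim \emph{\ref{vertical}}]
Since $Y$ is irreducible and not a lens space, $V(\gamma)$ has no lens space summand. Suppose $V(\gamma)$ is a solid torus. Then $w\ge2$, the numerator of $\gamma$ is prime to $w$, and $Y=K'(\gamma/w^2)$; see \cite[Lemma 3.3]{Go83}. This is a nonintegral surgery on $K'$, contrary to the theorem of Boyer and Zhang.

So $\partial V$ is incompressible in $Y$, and it is isotopic to a horizontal or a vertical torus. A separating horizontal torus bounds twisted $I$-bundles over the Klein bottle on both sides, and $E(K')$ is not such a bundle. Hence $\partial V$ is vertical. Both sides are then Seifert-fibered over disks, and each has at least two exceptional fibers because neither is a solid torus. It follows that $K'$ is a torus knot $T_{r,s}$, and the fiber of its exterior has slope $rs$.
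\end{proof}

Identify $V$ with the exterior of an unknot $c$ by an orientation-preserving homeomorphism which takes the longitude of slope $rs$ to $\mu_c$. It takes the meridian of $V$ to $\lambda_c$. Let $k$ be the image of $K$. The slope $\gamma$ becomes $m=\gamma-w^2rs$, and by Claim~\ref{vertical}, $(k,c,m)$ is a Seifert pattern.

After mirroring $K$ if necessary, Theorem~\ref{patterns} shows that $m=ab$ and that $(a,b,w)$ is admissible. The two pieces of $Y$ are given by Lemma~\ref{structure}(i) and by \eqref{torus knot}, and they are glued fiber to fiber and section to section. Therefore $Y\cong Y(a,b,w;r,s)$ and $\gamma=ab+w^2rs$.

Conversely, let $(a,b,w)$ be admissible, and let $(k,c,ab)$ be a Seifert pattern which realizes it. Embed the solid torus $V=E(c)$ as a neighborhood of $T_{r,s}$, preserving orientation and taking $\mu_c$ to the slope $rs$. Let $K$ be the image of $k$. The same computation gives $K(ab+w^2rs)\cong Y(a,b,w;r,s)$. The torus $\partial V$ is incompressible in $E(K)$ because $w\ne0$. It is not boundary-parallel, because surgery on a core of $V$ yields only solid tori. So $K$ is not hyperbolic.
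\end{proof}

\begin{proof}[Proof of Corollary~\emph{\ref{primitive Seifert}}]
We may assume that $m>0$. The manifold $k_n(m+nw^2)$ is the filling of the exterior of $c$ in $k(m)$ along $\mu_c-n\lambda_c$. By Lemma~\ref{structure}(i) it depends only on $(a,b,w)$ and $n$. So by Theorem~\ref{patterns} we may assume that $(k,c,m)$ is one of the patterns constructed in Sections~\ref{torus section} and \ref{cable section}.

Let $X_a$ be the exterior of $t_a$ in $N(J)$, and let $X_b$ be the exterior of $t_b$ in $E(J)$. The arc $t_a$ is boundary-parallel, so $X_a$ is a genus two handlebody in which $\mu_c$ is primitive. The arc $t_b$ is either boundary-parallel in a solid torus or a spanning arc of the annulus $U_0\cap U_0'$, so $X_b$ is also a genus two handlebody. Adding a $2$-handle along $k$ to $X_a$ or to $X_b$ gives the exterior of a core of $L_a$ or $L_b$, which is a solid torus.

The $3$-sphere containing $k_n$ is the union of $X_a$, $X_b$, and a solid torus $V_n$ in which $\mu_c$ winds $|n|$ times. Since $\mu_c$ is primitive in $X_a$, the union $H=X_a\cup V_n$ is a genus two handlebody. The knot $k_n$ lies on $\partial H=\partial X_b$ with surface-slope $m+nw^2$, and it is primitive in $X_b$. Adding a $2$-handle to $H$ along $k_n$ gives a union of two solid tori along an annulus which winds $a$ times in one and $|n|$ times in the other. So $k_n$ is Seifert in $H$, as required.
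\end{proof}

\begin{thebibliography}{DMM14}

\bibitem[B18]{B18}
Berge, J.,
\emph{Some knots with surgeries yielding lens spaces},
arXiv:1802.09722.

\bibitem[Bo83]{Bo83}
Bonahon, F.,
\emph{Diff\'eotopies des espaces lenticulaires},
Topology \textbf{22} (1983), 305--314.

\bibitem[BZ94]{BZ94}
Boyer, S. and Zhang, X.,
\emph{Exceptional surgery on knots},
Bull. Amer. Math. Soc. \textbf{31} (1994), 197--203.

\bibitem[BZ98]{BZ98}
Boyer, S. and Zhang, X.,
\emph{On Culler-Shalen seminorms and Dehn filling},
Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem[D03]{D03}
Dean, J.,
\emph{Small Seifert-fibered Dehn surgery on hyperbolic knots},
Algebr. Geom. Topol. \textbf{3} (2003), 435--472.

\bibitem[DMM12]{DMM12}
Deruelle, A., Miyazaki, K. and Motegi, K.,
\emph{Networking Seifert surgeries on knots},
Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem[DMM14]{DMM14}
Deruelle, A., Miyazaki, K. and Motegi, K.,
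\emph{Networking Seifert surgeries on knots, III},
Algebr. Geom. Topol. \textbf{14} (2014), 2065--2101.

\bibitem[Ga89]{Ga89}
Gabai, D.,
\emph{Surgery on knots in solid tori},
Topology \textbf{28} (1989), 1--6.

\bibitem[Go83]{Go83}
Gordon, C. McA.,
\emph{Dehn surgery and satellite knots},
Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem[Gr13]{Gr13}
Greene, J. E.,
\emph{The lens space realization problem},
Ann. of Math. \textbf{177} (2013), 449--511.

\bibitem[Gr15]{Gr15}
Greene, J. E.,
\emph{L-space surgeries, genus bounds, and the cabling conjecture},
J. Differential Geom. \textbf{100} (2015), 491--506.

\bibitem[IM18]{IM18}
Issa, A. and McCoy, D.,
\emph{The realization problem for non-integer Seifert fibered surgeries},
arXiv:1810.01563.

\bibitem[KT90]{KT90}
Kalliongis, J. and Tsau, C. M.,
\emph{Seifert fibered surgery manifolds of composite knots},
Proc. Amer. Math. Soc. \textbf{108} (1990), 1047--1053.

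\bibitem[K15]{K15}
Kang, S.,
\emph{Knots admitting Seifert-fibered surgeries over $S^2$ with four exceptional fibers},
Bull. Korean Math. Soc. \textbf{52} (2015), 313--321.

\bibitem[K20]{K20}
Kang, S.,
\emph{Hyperbolic tunnel-number-one knots with Seifert-fibered Dehn surgeries},
arXiv:2003.13978.

\bibitem[MM97]{MM97}
Miyazaki, K. and Motegi, K.,
\emph{Seifert fibred manifolds and Dehn surgery},
Topology \textbf{36} (1997), 579--603.

\bibitem[MM99]{MM99}
Miyazaki, K. and Motegi, K.,
\emph{Seifert fibered manifolds and Dehn surgery, III},
Comm. Anal. Geom. \textbf{7} (1999), 551--582.

\bibitem[M71]{M71}
Moser, L.,
\emph{Elementary surgery along a torus knot},
Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem[OS03]{OS03}
Ozsv\'ath, P. and Szab\'o, Z.,
\emph{On the Floer homology of plumbed three-manifolds},
Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem[R07]{R07}
Rasmussen, J.,
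\emph{Lens space surgeries and L-space homology spheres},
arXiv:0710.2531.

\bibitem[S90]{S90}
Scharlemann, M.,
\emph{Producing reducible $3$-manifolds by surgery on a knot},
Topology \textbf{29} (1990), 481--500.

\end{thebibliography}
\end{document}
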